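# An echo index for centre foliations: volume typically has one atom per leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruelle and Wilkinson showed that a conservative partially hyperbolic diffeomorphism can have a set of full volume that meets every centre circle in a finite number $k$ of points. Their argument does not determine $k$. Here, we read $k$ as a count of the stable responses of an input-driven system. For $2\le r\le\infty$, we prove that $k=1$ on a $C^r$-open and dense set of the conservative partially hyperbolic diffeomorphisms whose centre leaves form a circle bundle. Corresponding results hold near time-one maps of geodesic flows on negatively curved surfaces, and for stably ergodic maps with compact centre fibres of any dimension and centre exponents of one sign. We also show that $k=1$ in the family of Shub and Wilkinson.

*Keywords:* Partial hyperbolicity; Input-driven systems; Echo index; Atomic disintegration; Centre foliations.

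## 1. Introduction

A partially hyperbolic diffeomorphism with compact centre leaves can be regarded as an input-driven system: the sequence of leaves visited is the input, and the position within a leaf is the state. Even for smooth volume-preserving maps, the centre foliation may be so irregular that Fubini's theorem fails. In an example of Katok [1], a set of full volume meets each leaf only once.

Shub and Wilkinson [2] found an open set of conservative diffeomorphisms of $\mathbb T^3$ with singular centre foliation. Ruelle and Wilkinson [3] proved that, for these maps, volume is carried by a finite number $k$ of points on each leaf. Avila, Viana and Wilkinson showed that this is the general alternative to rigidity for accessible maps with centre circles [5]. They proved the same near time-one maps of geodesic flows [4], where one counts orbits instead of points. Finiteness of $k$ also underlies results on centralisers [6].

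These theorems leave the value of $k$ undetermined. Finite covers give $k>1$, an observation credited to Katok. Homburg [7] proved that $k=1$ on a particular open set of maps of $\mathbb T^3$, using minimal strong foliations and a centre circle with one attracting and one repelling fixed point. A single atom also occurs for certain maps derived from Anosov automorphisms [8]. To our knowledge, it has remained open whether $k=1$ is the rule, or whether $k\geq2$ can persist under perturbation.

In this paper, we show that $k=1$ is the rule. We view $k$ as an analogue of the count introduced by Ceni, Ashwin, Livi and Postlethwaite [9] for recurrent neural networks. They require contraction only inside an invariant region, obtain exactly one entire solution in each such region, and count the coexisting solutions by an *echo index*. The atoms resemble such solutions, each inside its own contracting tube. Contraction shows that the atoms depend only on the past of the input. Shadowing turns two atoms into two responses to a periodic input. As both atoms are typical for the same volume, these responses have equal unstable Jacobians, and a perturbation destroys the equality.

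Several ingredients are older. Finiteness through contraction is due to Le Jan [10] and to [3]. Lemma 4.1 is an elementary case of the invariance principle of Ledrappier and of Avila and Viana [11]. The passage from absolute continuity to equal periodic data is familiar from smooth rigidity [12].

The paper is organised as follows. Section 2 contains background material and Section 3 defines the index. The main results are in Section 4:

1. Theorem 4.4 shows that a second atom forces a coincidence between two periodic orbits.
2. Theorem 4.6 shows that index one is open and dense when the centre exponents have one sign.
3. Theorem 4.8 removes the assumption on the exponent when the centre is one-dimensional.

Section 5 treats the Shub–Wilkinson family, and Section 6 concludes. Two auxiliary proofs are in the appendices.

## 2. Nonautonomous dynamics of partially hyperbolic diffeomorphisms

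We introduce the maps in Section 2.1 and their description as driven systems in Section 2.2. Section 2.3 states the published results that we use.

### 2.1. Partially hyperbolic diffeomorphisms

Let $M$ be a closed connected Riemannian manifold with a smooth probability volume $m$. Let $f$ be an $m$-preserving $C^r$ diffeomorphism, $2\le r\le\infty$. We assume that $f$ is *partially hyperbolic*: there is an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles, with $E^s$ contracted, $E^u$ expanded, and the rates on $E^c$ strictly in between.

The Lyapunov exponents on $E^c$ are the *centre exponents*. The foliations tangent to $E^s$ and $E^u$ are denoted by $W^s$ and $W^u$. The map is *accessible* if any two points are joined by finitely many arcs in their leaves.

**Assumption 2.1.** One of the following holds.

- **(F)** $E^c$ is tangent to an invariant foliation $W^c$ whose leaves are the compact fibres of a continuous fibre bundle $M\to B$.
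- **(T)** $r=\infty$, and $f$ lies in a sufficiently small $C^1$-neighbourhood of the time-one map of the geodesic flow of a closed negatively curved surface.

The following structure is standard [4, 5, 13, 14]. Both conditions are $C^1$-open, and the centre foliation depends continuously on $f$. There are invariant foliations $W^{cs}$ and $W^{cu}$, tangent to $E^{cs}=E^c\oplus E^s$ and $E^c\oplus E^u$, and subfoliated by $W^c$.

In case (F), the induced map of $B$ is expansive and transitive, with local product structure. In case (T), $W^c$ is homeomorphic to the orbit foliation of the geodesic flow. If $\varphi_t$ is the unit-speed flow along $W^c$, then $f^j(x)=\varphi_{\ell_j(x)}(x)$, where the functions $\ell_j$ are continuous and increasing in $j$, with $\ell_0=0$.

We say that $x'$ *$\delta$-shadows $x$ up to time $n$* if $d(f^jx',f^jx)\le\delta$ for $0\le j\le n$. For small $\delta$, let $w$ be the point of $W^u_{\rm loc}(x')\cap W^{cs}_{\rm loc}(x)$. By induction, $f^jw$ is the corresponding point for $f^jx'$ and $f^jx$. Hence the distance along unstable leaves satisfies

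$$d^u(f^jw,f^jx')=O(\delta),\qquad 0\le j\le n. \tag{1}$$

Unstable distances grow, so a point that $\delta$-shadows $x$ for all positive times lies in $W^{cs}_{\rm loc}(x)$. If it does so for all times, it lies in $W^c(x)$.

Write $J(x)=|\det Df|_{E^u(x)}|$. If $f^np=p$, put

$$\chi(p)=\frac1n\sum_{j=0}^{n-1}\log J(f^jp).$$

### 2.2. The cocycle of pairs

A *pair* $\xi$ records two points $x(\xi),z(\xi)$ of one centre leaf. We think of the orbit of $x(\xi)$ as the input and that of $z(\xi)$ as a response. The space $N$ of pairs and its closed subset $\Delta$ of *trivial* pairs are as follows.

- In case (F), $N=\{(x,z):z\in W^c(x)\}$ and $\Delta$ is the diagonal.
- In case (T), $N=M\times\mathbb R$, where $(x,t)$ denotes the centre arc from $x$ to $z=\varphi_t(x)$. Here $\Delta$ is the union of the graphs of the $\ell_j$.

The map $f$ induces a homeomorphism $F$ of $N$ that preserves $\Delta$. It commutes with the involution $\iota$ that exchanges the two points. We write $N_x$ for the fibre over $x$, with lengths measured along the centre leaf.

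In case (T) we always work in a compact invariant strip $\ell_{-j}\le t\le\ell_j$. The following properties are therefore uniform.

**(P1)** The map $\xi\mapsto(x(\xi),z(\xi))$ is locally injective. Suppose that $\xi'$ is near $\xi$ and that the coordinates of $F^j\xi'$ stay near those of $F^j\xi$ for $0\le j\le n$. Then, by induction, $F^j\xi'$ stays near $F^j\xi$, at a distance that tends to zero with the distance between the coordinates.

**(P2)** If $\xi'$ is near $\xi$ and $x(\xi')\in W^{cs}_{\rm loc}(x(\xi))$, then $z(\xi')\in W^{cs}_{\rm loc}(z(\xi))$.

**(P3)** For $y\in W^u_{\rm loc}(x(\xi))$ there is a unique pair $\xi^y\in N_y$ near $\xi$ with $z(\xi^y)\in W^u_{\rm loc}(z(\xi))$. It depends continuously on $\xi$ and $y$.

The identity $F(\xi^y)=(F\xi)^{fy}$ extends this *unstable holonomy* to all $y\in W^u(x(\xi))$. The *lifted leaves* $\{\xi^y:y\in W^u(x(\xi))\}$ form a lamination preserved by $\iota$, and $\Delta$ is a union of lifted leaves. The map

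$$H_\xi:W^u(x(\xi))\to W^u(z(\xi)),\qquad H_\xi(y)=z(\xi^y),$$

is a homeomorphism with inverse $H_{\iota\xi}$. Stable holonomy is defined in the same way.

For a probability $\nu$ on $N$ with first marginal $m$, let $\nu_x$ be its conditional measure on $N_x$. We call $\nu$ *causal* if there is a set $X$ of full volume such that unstable holonomy carries $\nu_x$ to $\nu_y$ whenever $x,y\in X$ lie on one unstable leaf.

### 2.3. Known results

**(K1) Unstable densities** [15]. The conditional measures of $m$ on unstable plaques are normalised restrictions of

$$dm^u_x(y)=\prod_{j\ge1}\frac{J(f^{-j}x)}{J(f^{-j}y)}\;d\mathrm{Leb}_{W^u(x)}(y).$$

These measures are defined for every $x$, vary continuously with $x$, and satisfy

$$f_*m^u_x=J(x)^{-1}m^u_{fx}. \tag{2}$$

**(K2) Katok's shadowing lemma** [16, 17]. Suppose that $m$ is ergodic with no zero exponent. There is a compact set $P$ with $m(P)>3/4$ such that every $\delta>0$ admits $\delta'>0$ with the following property. Suppose that $x_i,f^{n_i}x_i\in P$ and $d(f^{n_i}x_i,x_{i+1})<\delta'$ for $i\in\mathbb Z/s\mathbb Z$. Then there are points $p_i$ with $f^{n_i}p_i=p_{i+1}$ such that $p_i$ $\delta$-shadows $x_i$ up to time $n_i$.

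**(K3) Generic properties.** For a $C^r$-generic conservative map in dimension at least three, all periodic points are hyperbolic and their invariant manifolds are transverse [18]. If $\dim E^c=1$, periodic points are generically dense [19]. In that case accessibility is $C^1$-open and $C^r$-dense, and it implies ergodicity [20].

**(K4) The dichotomy in case (T)** [4]. Either some set of full volume meets every centre leaf in a fixed finite number of orbits, or $f$ is the time-one map of a smooth nonsingular flow along $W^c$. In the second case the centre exponent vanishes and no periodic point is hyperbolic.

**(K5) The invariance principle** [11, 21]. Let $\dim E^c=1$, and let $\nu$ be an $F$-invariant probability with first marginal $m$. If the centre exponent at $z(\xi)$ is nonpositive almost everywhere, then $\nu$ is causal. If it is nonnegative almost everywhere, the corresponding statement holds for stable holonomy. If both invariances hold and $f$ is accessible, then $x\mapsto\nu_x$ has a continuous version that is everywhere invariant under both holonomies.

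In case (T) we use (K5) only for measures carried strictly between two consecutive graphs $\ell_j$. As in [4], it is applied to the circle bundle obtained by gluing these graphs.

## 3. An echo index for centre foliations

We first construct the regions in which the dynamics contracts, and then count the responses that carry volume.

### 3.1. Contracting tubes

Write $W^{cs}_\varepsilon(x)$ for the ball of radius $\varepsilon$ in the leaf of $x$.

**Lemma 3.1.** *Let $f$ be ergodic with negative centre exponents, and let $0<\gamma<1$. There are $\kappa,\delta_0,\varepsilon>0$ and $C\ge1$ such that every conservative $g$ sufficiently $C^1$-close to $f$ has a compact set $G_g$, with $m(G_g)\ge1-\gamma$, satisfying the following. If $x\in G_g$ and $x'$ $\delta_0$-shadows $x$ under $g$ up to time $n$, then*

$$\|Dg^j|_{E^{cs}(y)}\|\le Ce^{-\kappa j}\qquad\text{for all }y\in W^{cs}_\varepsilon(x'),\ 0\le j\le n. \tag{3}$$

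**Proof.** Choose $\kappa$ so that all exponents of $f$ on $E^{cs}$ are below $-3\kappa$. Put $\Phi_g=L^{-1}\log\|Dg^L|_{E^{cs}}\|$. By Kingman's theorem we may fix $L$ with $\int(\Phi_f+3\kappa)^+dm<\gamma\kappa$. Define

$$G_g=\Big\{x:\sum_{j<n}\Phi_f(g^jx)\le-2\kappa n\ \text{ for all }n\ge1\Big\}.$$

The maximal ergodic inequality for $g$ gives $m(G_g)\ge1-\gamma$.

Choose $\delta_0$ and the neighbourhood of $f$ so that $\Phi_g(y)\le\Phi_f(x)+\kappa$ whenever $d(x,y)\le2\delta_0$. Splitting an orbit into blocks of length $L$ and averaging over the $L$ offsets gives

$$\|Dg^j|_{E^{cs}(y)}\|\le C\exp\sum_{i<j}\Phi_g(g^iy),$$

with $C$ independent of $g,y,j$. Thus (3) holds as long as the earlier iterates of $y$ are $2\delta_0$-close to those of $x$.

Take $\varepsilon=\delta_0/C$. By induction on $j$, the set $g^jW^{cs}_\varepsilon(x')$ stays within $\delta_0$ of $g^jx'$, which proves (3). ∎

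For $g=f$, the same proof applies to any ergodic measure with negative centre exponents. We write $G=G_f$.

### 3.2. The index and couplings

**Definition 3.1.** The *index* $k(f)\in\mathbb N\cup\{\infty\}$ is the least $k$ such that some Borel set of full volume meets every centre leaf in at most $k$ points in case (F), or at most $k$ orbits in case (T).

The next statement is known [3, 4]. We recall its short proof.

**Proposition 3.2.** *If $f$ is ergodic with negative centre exponents, then $k(f)<\infty$.*

**Proof.** Case (T) follows from (K4). In case (F), let $\mu_x$ be the conditional measure of $m$ on $W^c(x)$. For some $c>0$, the set $G'$ of $x\in G$ with $\mu_x(W^c_\varepsilon(x))\ge c$ has positive volume. Almost every $y$ belongs to $f^nG'$ for infinitely many $n>0$, so (3) gives $\mu_y(\{y\})\ge c$. Each leaf contains at most $1/c$ such points. ∎

**Remark 3.1.** In this situation, each atom traces an entire solution that attracts a neighbourhood in its leaf. The index differs from the echo index of [9] in two ways: the attraction is not uniform in time, and only responses that carry volume are counted.

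**Definition 3.2.** A *coupling* is a compactly supported $F$-invariant probability on $N$ whose two marginals equal $m$. It is *nontrivial* if $\nu(\Delta)=0$.

If $m$ is ergodic, almost every ergodic component of a coupling is a coupling. If $\nu$ is an ergodic coupling, so is $\iota_*\nu$.

**Lemma 3.3.** *Let $f$ be ergodic with $k(f)<\infty$.*

*(i) For an ergodic coupling, $\nu_x$ is almost everywhere uniform on a finite set $\mathcal A(x)$ of constant cardinality.*

*(ii) We have $k(f)\ge2$ if and only if there is a nontrivial ergodic coupling. In case (T) it can be taken in the strip $0<t<\ell_1(x)$.*

**Proof.** Let $S$ realise $k=k(f)$. We may take $S$ invariant and, in case (T), disjoint from the countably many closed centre leaves.

Every coupling is carried by pairs with both coordinates in $S$. A compact part of a fibre contains finitely many of these. Hence the invariant function $\xi\mapsto\nu_{x(\xi)}(\{\xi\})$ is positive almost everywhere. It is constant if $\nu$ is ergodic, which proves (i). If $k=1$, all these pairs are trivial.

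Now let $k\ge2$. Let $\mathcal S(x)$ consist of the pairs $\xi\in N_x$ with $z(\xi)\in S$, restricted to $0\le t<\ell_1(x)$ in case (T). Its cardinality is invariant, hence almost everywhere constant. By minimality of $k$, this constant equals $k$, and it remains $k$ if an invariant null set is removed from $S$.

Consequently the invariant probability

$$\frac1k\int\sum_{\xi\in\mathcal S(x)}\delta_\xi\,dm(x)$$

has absolutely continuous second marginal. That marginal is $m$ by ergodicity. This coupling gives $\Delta$ mass $1/k<1$, so it has a nontrivial ergodic component. ∎

## 4. Theoretical results

### 4.1. Stable responses and unstable Jacobians

**Lemma 4.1.** *If $f$ is ergodic with negative centre exponents, every ergodic coupling is causal.*

**Proof.** Take $\gamma$ small in Lemma 3.1. The second marginal is $m$, so $z(\mathcal A(x))\subset G$ outside a set of volume at most $\gamma\,\#\mathcal A$. By Lusin's theorem, there is a compact set $Y$ with $m(Y)>1/2$ on which this inclusion holds and $\mathcal A$ is continuous.

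Let $X$ be a set of full volume whose points have backward orbits visiting $Y$ with frequency $m(Y)$, and along whose orbits $\mathcal A$ is equivariant. Take $x,y\in X$ on one unstable leaf, and $\xi\in\mathcal A(x)$. There are infinitely many $n>0$ with $f^{-n}x,f^{-n}y\in Y$.

Along these times, the distance between $F^{-n}(\xi^y)$ and $F^{-n}\xi$ tends to zero by (P3). So does the distance from $F^{-n}\xi$ to $\mathcal A(f^{-n}y)$, by continuity on $Y$. Thus $F^{-n}(\xi^y)$ is eventually within fibre distance $\varepsilon$ of $\mathcal A(f^{-n}y)$.

By (3), $\xi^y$ is then within $C\varepsilon e^{-\kappa n}$ of $\mathcal A(y)$. Letting $n\to\infty$ gives $\xi^y\in\mathcal A(y)$. The two sets have equal cardinality, so holonomy carries one onto the other. ∎

**Proposition 4.2.** *Let $\nu$ be a coupling such that $\nu$ and $\iota_*\nu$ are causal, and let $K=\operatorname{supp}\nu$. Then $K$ is a union of lifted leaves, and*

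$$\chi(x(\eta))=\chi(z(\eta))\qquad\text{for every periodic }\eta\in K.$$

**Proof.** Over an unstable foliation box in $M$, trivialise $N$ along the plaques by holonomy. Causality says that $\nu_x$ is almost everywhere constant along almost every plaque. By (K1), the conditional measures of $\nu$ on lifted plaques are therefore the normalised lifts of $m^u_x$.

These have full support, so a neighbourhood of almost every $\xi$ in its lifted leaf lies in $K$. Expansion and recurrence extend this to the whole leaf. Continuity of holonomy extends it to every $\xi\in K$.

Applied to $\iota_*\nu$, the same argument identifies the conditional measures of $\nu$ with the lifts of $m^u_z$ through the second coordinate. The two systems of plaques belong to the same lamination, so their conditional measures are proportional on overlaps. Hence, for almost every $\xi$, there is $c(\xi)>0$ such that

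$$(H_\xi)_*m^u_{x(\xi)}=c(\xi)\,m^u_{z(\xi)} \tag{4}$$

on an unstable ball about $z(\xi)$. By (2), the largest radius of such a ball grows exponentially under $F$. By recurrence, it is infinite almost everywhere.

Both measures in (4) are locally finite, have full support, and vary continuously with $\xi$. Their proportionality is thus a closed condition, so (4) holds for every $\xi\in K$.

If $F^n\eta=\eta$, then $H_\eta$ commutes with $f^n$. Applying $f^n_*$ to (4) and using (2) gives $e^{-n\chi(x(\eta))}=e^{-n\chi(z(\eta))}$. ∎

### 4.2. A theorem of existence for periodic responses

Proposition 4.2 is informative only if the two coordinates of $\eta$ lie on different orbits. This motivates the next definition.

**Definition 4.1.** A periodic point $p$ is *primitive* if every $\xi\in N_p$ with $z(\xi)$ in the orbit of $p$ is trivial.

**Lemma 4.3.** *Let $Z$ be an invariant finite union of compact centre leaves. Let $f^{n_i}p_i=p_i$, where $n_i\to\infty$ and $p_i\to y\notin Z$. Suppose that there are numbers $e_j\to0$ with*

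$$d(f^jp_i,Z)\le e_{|j|}\qquad\text{for }|j|\le n_i/2. \tag{5}$$

*Then $p_i$ is primitive for all large $i$.*

The proof is in Appendix A.

**Theorem 4.4.** *Let $f$ be ergodic with negative centre exponents, and suppose that $k(f)\ge2$. Then some centre leaf contains hyperbolic periodic points $p,q$, on different orbits, with $\chi(p)=\chi(q)$.*

**Proof.** Let $\nu$ be a nontrivial ergodic coupling, with support $K$. By Lemma 4.1, Proposition 4.2 applies to it. It suffices to find a nontrivial periodic pair in $K$ with hyperbolic coordinates, the first of them primitive.

Take $\gamma=1/4$ in Lemma 3.1 and $P$ from (K2). The set

$$Q=\{\xi\in K:\ x(\xi)\in G\cap P,\ z(\xi)\in G\}$$

has positive measure. Fix $\xi_*\notin\Delta$ in the support of $\nu|_Q$.

Choose $\varepsilon'\le\varepsilon/2$ so small that (P1) applies to coordinate distances $C\varepsilon'$. By (P2), there is a small $\rho<d(\xi_*,\Delta)$ with the following property:

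$(\ast)$ If $d(\xi'',\xi)\le3\rho$ and $x(\xi'')\in W^{cs}_{\rm loc}(x(\xi))$, then each coordinate of $\xi''$ lies in the disc $W^{cs}_{\varepsilon'}$ about the corresponding coordinate of $\xi$.

*Step 1: nearby inputs have the same tube.* We claim that every $\theta>0$ admits $\delta\in(0,\delta_0)$ and $n_0$ with the following property. Let $\xi\in Q$, $n\ge n_0$ and $d(\xi',\xi)\le2\rho$, and suppose that $x(\xi')$ $\delta$-shadows $x(\xi)$ up to time $n$. Then

$$z(\xi')\ \ \delta_0\text{-shadows }z(\xi)\text{ up to time }n,\qquad d(F^n\xi',F^n\xi)<\theta. \tag{6}$$

Let $w$ be the point of $W^u_{\rm loc}(x(\xi'))\cap W^{cs}_{\rm loc}(x(\xi))$, and put $\xi''=(\xi')^w$. By (1) and (P3), $\max_{0\le j\le n}d(F^j\xi'',F^j\xi')$ tends to zero with $\delta$, uniformly in $n$. In particular, $(\ast)$ applies to $\xi''$.

By (3), the coordinates of $F^j\xi''$ are within $C\varepsilon'e^{-\kappa j}\le\delta_0/2$ of those of $F^j\xi$. Together with (P1), this proves (6).

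*Step 2: periodic inputs have periodic responses.* Choose a continuous local section of $N$ through $\xi_*$. For $x$ near $x(\xi_*)$, let $D_x\subset N_x$ be a closed fibre ball about the section. Its radius is fixed and so small that $D_x\subset B(\xi_*,\rho)$.

Take $\theta$ much smaller than $\rho$, with $B(\xi_*,2\theta)\cap N_x\subset D_x$. Take $\delta<\theta$ and $n_0$ from Step 1, with $Ce^{-\kappa n_0}\le1/2$. Let $U$ be a neighbourhood of $\xi_*$ of diameter less than $\theta$, whose projection to $M$ has diameter less than the constant $\delta'$ of (K2).

Call an orbit segment $\xi,\dots,F^n\xi$ a *loop* if $n\ge n_0$ and both ends lie in $U\cap Q$. Given a cyclic word of loops with lengths $n_1,\dots,n_s$, (K2) provides points $p_1,\dots,p_s$ that shadow their first coordinates.

By (6), $F^{n_i}$ maps $D_{p_i}$ into $D_{p_{i+1}}$. By (6) and (3), it contracts lengths by a factor at most $1/2$. The composition therefore has a unique fixed point $\eta\in D_{p_1}$. This point lies within $2\theta$ of $\xi_*$, so it is nontrivial.

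Both coordinates of $\eta$ $\delta_0$-shadow those of the successive loops. Applying (3) to each loop shows that these coordinates are hyperbolic periodic points, and that their orbits attract their discs $W^{cs}_{\varepsilon'}$.

Let $y$ be the point of $W^u_{\rm loc}(x(\xi_*))\cap W^{cs}_{\rm loc}(p_1)$. By Proposition 4.2, $\xi_*^y\in K$. As $\theta$ is small, $(\ast)$ applies to $\xi_*^y$ and $\eta$. By (P1), the orbit of $\xi_*^y$ converges to that of $\eta$. Since $K$ is closed and invariant, $\eta\in K$.

*Step 3: choosing a primitive input.* Fix a loop $\mathbf u$, and let $p_{\mathbf u}$ be the periodic point given by the one-letter word $\mathbf u$. Let $Z$ be the union of the centre leaves through its orbit. These leaves are compact and finite in number, so $W^{cs}(Z)$ has zero volume.

Choose $\xi\in U\cap Q$ that returns infinitely often to $U\cap Q$ and has $x(\xi)\notin W^{cs}(Z)$. No point of $Z$ $\delta$-shadows $x(\xi)$ for all positive times. By compactness of $Z$, there is a loop $\mathbf v$ starting at $\xi$ whose first coordinate is not $\delta$-shadowed by any point of $Z$.

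Apply Step 2 to the words $\mathbf v\mathbf u^i$, and let $\tilde p_i$ be the periodic point at the start of $\mathbf v$. Every limit point of the $\tilde p_i$ $\delta$-shadows the first coordinate of $\mathbf v$, so it lies outside $Z$.

To verify (5), consider points $f^j\tilde p_i$ with $|j|\to\infty$ and $|j|$ at most half the length of the word. Any limit of these $2\delta$-shadows an iterate of $p_{\mathbf u}$ for all times, and hence lies in $Z$. Thus (5) holds. By Lemma 4.3, some $\tilde p_i$ is primitive. ∎

**Remark 4.1.** In case (F), the proof uses only ergodicity, the negative centre exponents and the conditional measures in (K1). It therefore applies to any invariant measure with these properties, whether or not $f$ preserves volume. For a skew product over a smooth Anosov map, $\chi$ depends only on the base orbit, and the conclusion is no restriction. It becomes restrictive when the state feeds back into the input.

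### 4.3. Stability of index one to perturbations

**Proposition 4.5.** *Let $g_i\to f$ in the $C^1$ topology, where all these maps are ergodic with negative centre exponents. If $k(g_i)\ge2$ for every $i$, then $k(f)\ge2$.*

**Proof.** Let $\nu_i$ be the nontrivial ergodic couplings given by Lemma 3.3. Apply Lemma 3.1 with $\gamma=1/4$.

Suppose that $x(\xi)$ and $g_i(x(\xi))$ lie in $G_{g_i}$, and that $\xi$ is within fibre distance $\varepsilon$ of a trivial pair. (The second condition handles the end $t=\ell_1$ of the strip in case (T).) By (3), the orbit of $\xi$ converges to the trivial set. By recurrence, such pairs form a $\nu_i$-null set. Hence $\nu_i$ gives mass at least $1/2$ to the pairs at fibre distance at least $\varepsilon$ from the trivial set.

The centre foliations of $g_i$ converge to that of $f$, as do the functions $\ell_1$ in case (T). A weak limit of the $\nu_i$ is therefore a coupling for $f$ with $\nu(\Delta)\le1/2$. It has a nontrivial ergodic component, so $k(f)\ge2$. ∎

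Let $\mathcal R$ be the set of maps that have the hyperbolicity and transversality properties in (K3), and for which $\chi$ separates the periodic orbits, both for $f$ and for $f^{-1}$.

This set is $C^r$-residual. Indeed, for each $n$, an open and dense set of maps has only hyperbolic orbits of period at most $n$, finite in number. Inequality of their values of $\chi$ is an open condition.

To see that it is dense, take a smooth divergence-free field supported near one periodic point $p$ and vanishing at $p$. Choose its linear part to be $1/\dim E^u$ on $E^u$, zero on $E^c$, and $-1/\dim E^s$ on $E^s$. Composing $f$ with its flow for a short time changes $\chi(p)$, both for $f$ and for $f^{-1}$, and leaves the other orbits under consideration unchanged.

**Theorem 4.6.** *Let $\mathcal U$ be a $C^r$-open set of conservative maps satisfying Assumption 2.1. Suppose that they are all ergodic, with all centre exponents negative. Then $\{f\in\mathcal U:k(f)=1\}$ is $C^1$-open in $\mathcal U$ and $C^r$-dense in $\mathcal U$. The same holds if all centre exponents are positive.*

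**Proof.** Proposition 4.5 gives openness. By Theorem 4.4 the set contains $\mathcal R\cap\mathcal U$, so it is dense. For positive exponents, apply the argument to $f^{-1}$, which has the same index. ∎

### 4.4. Index one for one-dimensional centre

When the centre exponent vanishes, Lemma 3.1 is unavailable. The invariance principle takes its place.

**Proposition 4.7.** *Let $\dim E^c=1$, and let $f$ be accessible with zero centre exponent. Suppose that $f$ has a primitive periodic point $p$ such that:*

*(i) all periodic points on $W^c(p)$ are hyperbolic;*

*(ii) $\chi(q)\ne\chi(p)$ for each of them that lies outside the orbit of $p$.*

*Then $k(f)=1$.*

**Proof.** We first show that $k(f)<\infty$. In case (T), this follows from (K4).

In case (F), apply (K5) to the coupling $\int\delta_x\times\mu_x\,dm(x)$, where $\mu_x$ is the conditional measure of $m$ on $W^c(x)$. The continuous version of its conditional measures is equivariant everywhere. At $p$, it is invariant under a circle map whose periodic set is finite and nonempty, so it has finite support. By accessibility, all the conditional measures have supports of the same finite cardinality. Thus $k(f)<\infty$.

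Suppose that $k(f)\ge2$, and let $\nu$ be a nontrivial ergodic coupling. By (K5), both $\nu$ and $\iota_*\nu$ are causal, and $\nu_x$ has a continuous version invariant under both holonomies. By accessibility, every $\nu_x$ has finite support disjoint from $\Delta$.

An atom $\eta$ of $\nu_p$ is periodic by equivariance, and it belongs to $\operatorname{supp}\nu$ by continuity. As $p$ is primitive, $z(\eta)$ lies outside the orbit of $p$. Proposition 4.2 now contradicts (ii). ∎

We now state the main result.

**Theorem 4.8.** *Consider either of the following classes:*

*(a) the conservative $C^r$ partially hyperbolic diffeomorphisms whose centre leaves form a circle bundle, with $2\le r\le\infty$;*

*(b) the conservative $C^\infty$ diffeomorphisms satisfying (T).*

*Then $k(f)=1$ on a $C^r$-open and dense subset of the class. For these maps, a set of full volume meets every centre leaf in at most one point in class (a), and in at most one orbit in class (b).*

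**Proof.** By (K3), we may restrict to accessible maps, which are ergodic. Their centre exponent $\lambda^c(f)=\int\log\|Df|_{E^c}\|\,dm$ is continuous in $f$. Theorem 4.6 applies to the open sets $\{\lambda^c<0\}$ and $\{\lambda^c>0\}$.

It remains to treat the interior of $\{\lambda^c=0\}$. By (K3), a generic map there belongs to $\mathcal R$ and has a periodic point. By Lemma B.1, it has a primitive periodic point $p$. Conditions (i) and (ii) of Proposition 4.7 hold by the definition of $\mathcal R$.

The return map on $W^c(p)$ is a Morse–Smale circle map, so primitivity and both conditions persist under perturbation. Proposition 4.7 thus gives index one on an open and dense subset of this interior. ∎

## 5. Examples

We first treat the family of Shub and Wilkinson, where Theorem 4.4 gives no information. We then realise every finite index.

### 5.1. The Shub–Wilkinson family

Let $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with unstable eigenvalue $\lambda$ and eigenvector $e$. Fix $w\in\mathbb Z^2\setminus\{0\}$ and smooth functions $\alpha:\mathbb T\to\mathbb R$ and $\beta:\mathbb T^2\to\mathbb R$. Assume that $\beta(0)=0$ and that $\alpha$ has exactly two zeros, both simple, as $\sin2\pi t$ does. On $\mathbb T^2\times\mathbb T$, put $f_{a,b}=g_a\circ h_b$, where

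$$h_b(v,t)=(Av,\ t+w\cdot v+b\beta(v)),\qquad g_a(v,t)=(v+a\alpha(t)e,\ t).$$

The examples in [2] have this form and have positive centre exponent.

For $f=f_{a,b}^{-1}$, the foliation $W^{cs}$ is the linear foliation spanned by $e$ and $\partial_t$. Hence $\chi=\log\lambda$ on every periodic orbit. Instead of comparing Jacobians, we use a circle with two fixed points, as in [7]. The minimality we need will follow from accessibility.

**Theorem 5.1.** *For all sufficiently small $a\neq0$ and $b$, if $f_{a,b}$ is accessible and has positive centre exponent, then $k(f_{a,b})=1$.*

**Proof.** We work with $f=f_{a,b}^{-1}$. Since $W^{cs}$ is smooth, the maps $H_\xi$ are $C^1$ diffeomorphisms.

*Step 1: a nonempty closed invariant union $\Lambda$ of unstable leaves equals $M$.* Suppose not, so that $m(\Lambda)=0$. Unstable sets are dense in the leaf space, so $\Lambda$ meets every centre circle.

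For $x\notin\Lambda$, let $\zeta(x)$ be the first point of $\Lambda$ after $x$ on its oriented circle. The measure $\int\delta_{(x,\zeta(x))}\,dm(x)$ is invariant, ergodic and causal. Consider the centre exponent of $\zeta_*m$.

If it is negative, apply Lemma 3.1 to $\zeta_*m$. Along an unstable leaf, $\zeta$ is one of the maps $H_\xi$. Hence some unstable leaf in $\Lambda$ contains a set of positive Lebesgue measure whose points attract $W^{cs}$-discs of a fixed radius. These discs fill a set of positive volume whose orbits converge to $\Lambda$. This is impossible, since almost every orbit is dense.

If the exponent is nonnegative, (K5) gives a continuous version of $\zeta$ that commutes with both holonomies. Its image lies in $\Lambda$ and is a union of stable leaves and of unstable leaves. Accessibility gives $\Lambda=M$, again a contradiction.

*Step 2: a centre circle with two fixed points.* Let $\Gamma$ be the invariant centre circle that continues $\{0\}\times\mathbb T$. It contains every fixed point near that circle. Such a fixed point satisfies

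$$v=\frac{a\alpha(t)}{1-\lambda}\,e,\qquad w\cdot v+b\beta(v)=0.$$

Since $w\cdot e\ne0$ and $b$ is small, these equations hold exactly when $v=0$ and $\alpha(t)=0$.

At either solution, the derivative of $f_{a,b}$ on the span of $e$ and $\partial_t$ is

$$\begin{pmatrix}\lambda+a\alpha'(t)c&a\alpha'(t)\\ c&1\end{pmatrix},\qquad c=w\cdot e+b\,\partial_e\beta(0)\ne0.$$

Its characteristic polynomial takes the value $-a\alpha'(t)c\ne0$ at $1$. Thus $f|_\Gamma$ has one attracting and one repelling fixed point, and every other orbit runs from the repeller to the attractor.

*Step 3: two responses must merge.* Suppose that $\nu$ is a nontrivial ergodic coupling, with support $K$. This set projects onto $M$, so it contains a pair $(x,z)$ with $x\in\Gamma$ not fixed.

If $z$ is not the repeller, both coordinates converge forwards to the attractor. Otherwise both converge backwards to the repeller. In either case, $K$ meets $\Delta$. By Proposition 4.2, Step 1 applies to $\{x:(x,x)\in K\}$, and so $\Delta\subset K$.

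Choose $x_0$ such that $G$ has positive Lebesgue measure in a small unstable disc about $x_0$. For every $\xi$ near $(x_0,x_0)$, the lifted plaque of $\xi$ contains a set of positive Lebesgue measure of pairs whose coordinates both lie in one disc $W^{cs}_\varepsilon(y)$ with $y\in G$. This uses (P2) and the smoothness of $W^{cs}$. By (3), the orbits of these pairs converge to $\Delta$.

Every neighbourhood of $(x_0,x_0)$ has positive $\nu$-measure, and the conditional measures of $\nu$ on lifted plaques are equivalent to Lebesgue measure. So a set of positive $\nu$-measure converges to $\Delta$. This contradicts recurrence, because $\nu(\Delta)=0$. ∎

### 5.2. An example with any finite index

Replace $\alpha(t)$ by $\alpha(nt)$. The resulting map commutes with the rotation $t\mapsto t+1/n$, and its quotient belongs to the family above, with $(w,b)$ replaced by $(nw,nb)$.

For small parameters in the accessible regime with positive exponent, the quotient has index one by Theorem 5.1. The conditional measures upstairs are invariant under the rotation, so the index there is exactly $n$. The exceptional set in Theorem 4.8(a) therefore cannot be removed.

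## 6. Conclusions

We have determined the typical value of the integer in the atomic disintegration theorems of [3, 4, 5] for circle bundles and for perturbed geodesic flows: it is one, on an open and dense set. For circle bundles, the centre leaf of a point then determines the point almost surely. The projection to the leaf space is thus a measure-theoretic isomorphism.

Two questions are not settled here. We do not know whether, for accessible maps, index greater than one always comes from a continuous symmetry, as it does in Section 5.2. Our argument also gives no count for higher-dimensional leaves whose centre exponents vanish or have different signs.

## Appendix A. Proof of Lemma 4.3

By (5), $d(f^jy,Z)\to0$. The leaf $W^c(y)$ is therefore not periodic in case (F), and not closed in case (T). Otherwise the orbit of $y$ would remain in a compact set disjoint from $Z$.

Suppose that, along a subsequence, there are nontrivial pairs $\xi_i\in N_{p_i}$ with $z(\xi_i)$ in the orbit of $p_i$. In case (T), moving the second endpoint by an iterate of $f$ lets us assume that $\xi_i$ lies in the strip $0<t<\ell_1$. Write $z(\xi_i)=f^{j_i}p_i$ with $|j_i|\le n_i/2$, and pass to a limit $\xi\in N_y$.

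The point $z(\xi)$ lies on $W^c(y)$, hence outside $Z$. By (5), the $j_i$ are bounded. We may assume that they all equal $j$, so that $z(\xi)=f^jy$.

In case (F), the leaf of $y$ is not periodic, so $j=0$ and $\xi_i$ is trivial.

In case (T), the leaf is not closed, so $\xi=(y,\ell_j(y))$. For large $i$, the pairs $\xi_i$ and $(p_i,\ell_j(p_i))$ are then close and have the same coordinates. By (P1) they coincide, so $\xi_i$ is again trivial.

Both cases contradict the choice of $\xi_i$. ∎

## Appendix B. Existence of primitive periodic points

**Lemma B.1.** *If $\dim E^c=1$ and $f\in\mathcal R$ has a periodic point, then it has a primitive periodic point.*

**Proof.** Let $Z$ be the union of the centre circles through a periodic orbit. The dynamics on $Z$ is Morse–Smale. Call a periodic orbit in $Z$ *attracting* or *repelling* according to its behaviour within $Z$.

Each circle of $Z$ has centre leaves homoclinic to its orbit. In case (F), this follows from transitivity and local product structure on $B$. In case (T), it follows from the leaf conjugacy to the geodesic flow.

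Thus, for each attracting periodic point $p\in Z$, the leaf $W^u(p)$ meets $W^s(z)$ at a point outside $Z$, for some $z\in Z$. The point $z$ cannot be a repelling periodic point, by transversality and the inequality $\dim E^u+\dim E^s<\dim M$. Hence $W^u(p)$ meets the stable manifold of an attracting orbit transversally, outside $Z$.

There are finitely many attracting orbits, so these connections contain a cycle. By the inclination lemma, one of the attracting orbits has a transverse homoclinic point $y$. This point lies outside $Z$, because an orbit that is attracting within $Z$ has no homoclinic point in $Z$.

The Birkhoff–Smale theorem gives periodic points $p_i\to y$ that make one excursion along the orbit of $y$ and spend the rest of their period near the attracting orbit. They satisfy (5), and Lemma 4.3 completes the proof. ∎
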